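\documentclass[11pt]{article}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Colour-balanced subgraphs via fractional swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subgraph of a graph with vector-labelled edges is \emph{representative} if its average label equals that of the host. Hogan, Scott and Tsarev proved that, for labels in the unit ball of $\ell_1^k$, the complete graph contains a copy of any given spanning graph of maximum degree $\Delta$ whose label sum is within $O(\Delta^2k^2\sqrt{\log 2\Delta})$ of the representative value. We give a short, self-contained proof with the better bound $O(\Delta^2k)$. For forests the same proof gives $O(\Delta k)$, which is best possible. We minimise a smoothed $\ell_1$ norm of the expected error over copies in which disjoint pairs of vertices are swapped at random, and analyse the minimiser using a linear dependency and a first derivative.
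\end{abstract}

\section{Introduction}

If the edges of $K_n$ are coloured, then a random copy of a spanning graph $H$ receives the correct share of each colour on average. An individual copy, however, may typically miss these shares by about $\sqrt n$ edges, even when $H$ is a perfect matching. Several recent papers show that a well-chosen copy has an error that does not grow with $n$. The purpose of this paper is to give a short proof of this fact for all graphs of bounded degree, with an error linear in the number of colours.

The case of perfect matchings has been studied as part of zero-sum Ramsey theory. Call an edge-coloured graph \emph{colour-balanced} if its colour classes all have the same size. Answering a question of Caro, Hansberg, Lauri and Zarb~\cite{CHLZ}, both Ehard, Mohr and Rautenbach~\cite{EMR} and Kittipassorn and Sinsap~\cite{KS} found a colour-balanced perfect matching in every colour-balanced $2$-edge-coloured $K_{4t}$. Pardey and Rautenbach~\cite{PR} showed that the analogous statement fails for three colours, and conjectured that with $k$ colours the deviations of the colour classes can be made to sum to $O(k^2)$. Hollom~\cite{Hollom} proved the bound $4^{k^2}$, and Banerjee and Hollom~\cite{BH} obtained a bound independent of $n$ for graph factors. Earlier, under the name of nearly fair representation, Alon~\cite[Section~2]{Alon} had given bounds exponential in $k$ for perfect matchings, Hamilton cycles and factors.

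We work with vector labels. Given a graph $G$ and a function $h\colon E(G)\to\R^k$, let $\bar h$ be the average of $h$ over $E(G)$. For a subgraph $G'$, put
\[
  h(G')=\sum_{e\in E(G')}h(e)
  \qquad\text{and}\qquad
  f_h(G')=\bigl\|h(G')-e(G')\,\bar h\bigr\|_1 .
\]
A $k$-edge-colouring is encoded by labelling the edges of colour $i$ with the $i$th standard basis vector $b_i$. Then $f_h(G')$ is the total deviation of the colour counts of $G'$ from their proportional shares. The following is the main theorem of Hogan, Scott and Tsarev~\cite{HST}. Its case $\Delta=1$ contains the conjecture of Pardey and Rautenbach.

\begin{theorem}[Theorem 1.4, \cite{HST}]\label{thm:hst}
Suppose that all values of $h\colon E(K_n)\to\R^k$ have $\ell_1$ norm at most $1$. Every graph $H$ with $n$ vertices and maximum degree $\Delta$ has a copy $H'\subseteq K_n$ with
\[
  f_h(H')=O\bigl(\Delta^2k^2\sqrt{\log 2\Delta}\bigr).
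\]
\end{theorem}

Our proof gives a stronger statement. Recall that a graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Suppose that all values of $h\colon E(K_n)\to\R^k$ have $\ell_1$ norm at most $1$. Every $d$-degenerate graph $H$ with $n$ vertices and maximum degree $\Delta$ has a copy $H'\subseteq K_n$ with
\[
  f_h(H')=O(d\Delta k).
\]
\end{restatable}

We may always take $d=\Delta$, which gives $O(\Delta^2k)$ and hence Theorem~\ref{thm:hst}. Theorem~\ref{thm:main} also improves the two bounds for special classes in~\cite{HST}. These are $O(\Delta k^2)$ for forests, where we may take $d=1$, and $O(\Delta rk^2)$ for factors of an $r$-vertex graph, where we may take $d<r$. For forests, our bound $O(\Delta k)$ is best possible up to the constant.

\subsection{Outline}

The proof in~\cite{HST} has four stages. It treats perfect matchings of $K_{n,n}$ by a linear relaxation and a necklace-splitting theorem for signed measures, which rests on the Borsuk--Ulam theorem. It partitions $H$ into independent sets of similar average degree, using a concentration inequality for random proper colourings. It finds a corresponding partition of $K_n$ by a second moment calculation. Finally, it embeds the independent sets one at a time. Of these ingredients we retain only the use of a linear dependency to remove fractional variables. We partition neither graph, and obtain the copy of $H$ from a single extremal choice.

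Our starting point is the argument of Alon~\cite{Alon}, which grew out of discussions with Berger and Seymour (see also~\cite{OB}): take a copy with least error, and observe that the changes caused by a suitable family of local moves sum to a vector pointing at the target. Hollom~\cite{Hollom} and Banerjee and Hollom~\cite{BH} also apply swaps to an extremal copy. The difficulty in these arguments is that a move in a good direction may overshoot. We avoid this by allowing a swap to be made with an arbitrarily small probability, and by optimising over the copy, the swaps and their probabilities together.

The supporting tools are known. Removing fractional variables by linear dependencies is a classical method of discrepancy theory~\cite{BG,BF}. Expectations under independent random choices (multilinear extensions) were used for non-additive discrepancy by Dupr\'e la Tour and Fujii~\cite{DF}, and Rocha Avila, Rohwedder and Wennmann~\cite{ARW} exploit their linearity on suitable subsets of the variables, as we do. Lemma~\ref{lem:split} is the eigenspace decomposition of the line graph of $K_n$, a finite form of Hoeffding's decomposition~\cite{Hoeffding}. For recent progress on rounding bipartite matchings, including bounds linear in $k$ for a budgeted variant, see~\cite[Section~1.2]{BKV}. That work bears on the first of the four stages above.

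Section~\ref{sec:upper} contains the whole proof of Theorem~\ref{thm:main} and uses no outside results. Section~\ref{sec:hosts} adapts the proof to complete bipartite graphs and complete hypergraphs. Section~\ref{sec:lower} gives lower bounds, and Section~\ref{sec:open} lists some remaining questions.

\textbf{Notation and terminology:}
We write $x^{(i)}$ for coordinate $i$ of a vector $x$, and $e(G)$ for the number of edges of $G$. A \emph{swap} is a transposition of $V(K_n)$, and $T$ is the set of all swaps. We identify a swap with the pair of vertices it moves, so two swaps may be disjoint and an edge may meet a swap. The images of an edge $e$ and a subgraph $Y$ under a swap $\tau$ are written $\tau e$ and $\tau Y$. Implied constants are absolute unless a subscript indicates otherwise.

\section{Upper bound for $K_n$}\label{sec:upper}

The proof of Theorem~\ref{thm:main} has three steps.

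\textbf{Step 1: Splitting the labels.} By doubling the dimension, we arrange that a uniformly random swap pulls every coordinate of the error towards zero in expectation.

\textbf{Step 2: Fractional copies.} We let disjoint swaps be applied at random, and minimise a smoothed norm of the expected error. A linear dependency shows that a minimiser needs only $O(dk)$ swaps.

\textbf{Step 3: Summing over all swaps.} At a minimiser, no swap disjoint from those in use points in an improving direction. The pull from Step~1 must therefore come from the $O(dkn)$ other swaps, and this forces the error to be small.

\subsection{Splitting the labels}

We separate the labelling into a part determined by its sums at the vertices and a part for which all these sums vanish.

\begin{lemma}\label{lem:split}
Let $n\ge3$, and let $h$ be as in Theorem~\ref{thm:main}. Then $h-\bar h=h_1+h_2$, where for every edge $e$ we have $\|h_1(e)\|_1+\|h_2(e)\|_1\le18$ and
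\[
  \sum_{\tau\in T}\bigl(h_1(e)-h_1(\tau e)\bigr)=n\,h_1(e),
  \qquad
  \sum_{\tau\in T}\bigl(h_2(e)-h_2(\tau e)\bigr)=2(n-1)\,h_2(e).
\]
\end{lemma}

\begin{proof}
For any labelling $\varphi$ of $E(K_n)$, let $s_\varphi(x)=\sum_{y\ne x}\varphi(xy)$. Exactly $2(n-2)$ swaps move the edge $e=xy$, and they send it to the edges $xw$ and $yw$ with $w\ne x,y$. Hence
\begin{equation}\label{eq:laplace}
  \sum_{\tau\in T}\bigl(\varphi(e)-\varphi(\tau e)\bigr)
  =2(n-1)\varphi(e)-s_\varphi(x)-s_\varphi(y).
\end{equation}
Write $s=s_{h-\bar h}$, and define
\[
  h_1(xy)=\frac{s(x)+s(y)}{n-2},\qquad h_2=h-\bar h-h_1 .
\]
Since $\sum_x s(x)=0$, we have $s_{h_1}=s$, and so $s_{h_2}=0$. Both identities now follow from~\eqref{eq:laplace}. Finally, $\|h(e)-\bar h\|_1\le2$ for all $e$, so $\|h_1(e)\|_1\le4(n-1)/(n-2)\le8$ and $\|h_2(e)\|_1\le10$.
\end{proof}

\subsection{Fractional copies}

Fix $H$ as in Theorem~\ref{thm:main}, and a labelling $g\colon E(K_n)\to\R^m$ whose values have $\ell_1$ norm at most $1$. (We will take $g=\frac1{18}(h_1,h_2)$.) A swap $\tau$ moves at most $2\Delta$ edges of any copy $Y$ of $H$, so
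\begin{equation}\label{eq:lip}
  \|g(Y)-g(\tau Y)\|_1\le4\Delta .
\end{equation}

A \emph{fractional copy} is a triple $(H',S,p)$, where $H'$ is a copy of $H$ in $K_n$, $S$ is a set of pairwise disjoint swaps, and $p\in[0,1]^S$. It determines a random copy $X$ of $H$, obtained from $H'$ by applying each $\tau\in S$ independently with probability $p_\tau$. The order does not matter, because disjoint swaps commute. The \emph{value} of the fractional copy is $z=\E g(X)\in\R^m$.

We measure values by the following smooth substitute for the $\ell_1$ norm:
\[
  \Phi(z)=\sum_{i=1}^m\sqrt{1+(z^{(i)})^2}.
\]
Call a fractional copy \emph{optimal} if it minimises $\Phi(z)$ and, subject to this, minimises $|S|$. An optimal fractional copy exists, since there are finitely many pairs $(H',S)$ and, for each of them, $z$ is a continuous function on the compact set $[0,1]^S$.

\begin{lemma}\label{lem:few}
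If $(H',S,p)$ is optimal, then $|S|\le(4d+1)m$.
\end{lemma}

\begin{proof}
Call two members of $S$ \emph{adjacent} if some edge of $H'$ meets both. Any $j\ge1$ members of $S$ cover $2j$ vertices, which span at most $2dj$ edges of $H'$, so one of these members is adjacent to at most $4d$ of the others. Suppose that $|S|>(4d+1)m$. By repeatedly choosing such a member and discarding its neighbours, we find a set $I\subseteq S$ of $m+1$ pairwise non-adjacent swaps.

Fix $p_\tau$ for all $\tau\in S\setminus I$. Each edge of $H'$ meets at most one swap in $I$. The expected label of its image therefore depends on at most one of the variables $(p_\tau)_{\tau\in I}$, and is affine in that variable. Summing over the edges, we see that $z\in\R^m$ is an affine function of these $m+1$ variables, so it is constant on some line through the current point. Move along this line until some $p_\tau$ with $\tau\in I$ is $0$ or $1$. Now delete $\tau$ from $S$, replacing $H'$ by $\tau H'$ if $p_\tau=1$. The resulting fractional copy has the same value and fewer swaps, a contradiction.
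\end{proof}

\subsection{Summing over all swaps}

We next bound the error of an optimal fractional copy in terms of its number of swaps.

\begin{lemma}\label{lem:sum}
Suppose there are numbers $\lambda_1,\dots,\lambda_m\ge n$ such that, for every copy $Y$ of $H$ and every $i$,
\begin{equation}\label{eq:pull}
  \sum_{\tau\in T}\bigl(g(Y)-g(\tau Y)\bigr)^{(i)}=\lambda_i\,g(Y)^{(i)} .
\end{equation}
If $(H',S,p)$ is optimal, then $\|g(H')\|_1\le m+12\Delta|S|$.
\end{lemma}

\begin{proof}
Let $X$ be the random copy, let $z=\E g(X)$, and let $\theta=\nabla\Phi(z)$. Since $\theta^{(i)}=z^{(i)}/\sqrt{1+(z^{(i)})^2}$, we have $|\theta^{(i)}|\le1$ and
\[
  \theta^{(i)}z^{(i)}=\sqrt{1+(z^{(i)})^2}-\frac1{\sqrt{1+(z^{(i)})^2}}
  \ge\max\bigl\{0,\,|z^{(i)}|-1\bigr\}.
\]
For $\tau\in T$, put $v_\tau=\E[g(X)-g(\tau X)]$. Taking expectations in~\eqref{eq:pull} with $Y=X$ gives
\begin{equation}\label{eq:total}
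  \sum_{\tau\in T}\theta\cdot v_\tau
  =\sum_{i=1}^m\lambda_i\theta^{(i)}z^{(i)}
  \ge n\bigl(\|z\|_1-m\bigr).
\end{equation}

Suppose that $\tau$ is disjoint from every member of $S$. Adding $\tau$ to $S$ with $p_\tau=\varepsilon$ gives a fractional copy of value $z-\varepsilon v_\tau$. Thus $\Phi(z-\varepsilon v_\tau)\ge\Phi(z)$ for all $\varepsilon\in[0,1]$, and differentiating at $\varepsilon=0$ shows that $\theta\cdot v_\tau\le0$. There are at most $2|S|n$ other swaps, and by~\eqref{eq:lip} each of them has $\theta\cdot v_\tau\le\|v_\tau\|_1\le4\Delta$. The left side of~\eqref{eq:total} is therefore at most $8\Delta|S|n$, and so
\[
  \|z\|_1\le m+8\Delta|S| .
\]
Finally, $X$ is always obtained from $H'$ by at most $|S|$ swaps, so $\|g(H')-z\|_1\le4\Delta|S|$ by~\eqref{eq:lip}.
\end{proof}

The three lemmas combine to give our main result.

\mainthm*

\begin{proof}
If $n\le2$ or $H$ has no edges, then every copy has error zero, so assume that $n\ge3$ and $d,\Delta\ge1$. Take $h_1$ and $h_2$ from Lemma~\ref{lem:split}, and let $g=\frac1{18}(h_1,h_2)$ and $m=2k$. The values of $g$ have $\ell_1$ norm at most $1$. Summing the identities of Lemma~\ref{lem:split} over the edges of a copy $Y$ gives~\eqref{eq:pull}, with each $\lambda_i$ equal to $n$ or $2(n-1)$. Let $(H',S,p)$ be an optimal fractional copy. By Lemmas~\ref{lem:few} and~\ref{lem:sum},
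\[
  f_h(H')=\|h_1(H')+h_2(H')\|_1\le18\,\|g(H')\|_1
  \le36k\bigl(1+12\Delta(4d+1)\bigr)=O(d\Delta k).\qedhere
\]
\end{proof}

\section{Other host (hyper)graphs}\label{sec:hosts}

Hogan, Scott and Tsarev also prove bounds quadratic in $k$ for perfect matchings of complete bipartite graphs and of complete hypergraphs~\cite[Theorems~1.9 and~1.6]{HST}. The definition of an optimal fractional copy, inequality~\eqref{eq:lip} and the proof of Lemma~\ref{lem:sum} carry over unchanged to both settings. We only need to verify~\eqref{eq:pull} and bound $|S|$.

\begin{theorem}
If all values of $h\colon E(K_{n,n})\to\R^k$ have $\ell_1$ norm at most $1$, then some perfect matching $M$ has $f_h(M)\le26k$.
\end{theorem}

\begin{proof}
Let $T$ consist of the transpositions of one vertex class, and let $g=\frac12(h-\bar h)$ and $m=k$. Given a perfect matching $Y$, each edge of $Y$ is removed by $n-1$ swaps, and each other edge of $K_{n,n}$ is created by exactly one swap. Hence
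\[
  \sum_{\tau\in T}\bigl(g(Y)-g(\tau Y)\bigr)=n\,g(Y)-g(K_{n,n})=n\,g(Y).
\]
No edge meets two disjoint members of $T$, so the proof of Lemma~\ref{lem:few} gives $|S|\le k$. Lemma~\ref{lem:sum} now gives a perfect matching $M$ with $\|g(M)\|_1\le13k$.
\end{proof}

In the complete $r$-uniform hypergraph $K_n^{(r)}$, with $f_h$ defined as before, we can treat all spanning subhypergraphs of bounded degree.

\begin{theorem}
Suppose that all values of $h\colon E(K_n^{(r)})\to\R^k$ have $\ell_1$ norm at most $1$. Every $r$-uniform hypergraph $H$ with $n$ vertices and maximum degree $\Delta$ has a copy $H'\subseteq K_n^{(r)}$ with $f_h(H')=O_r(\Delta^2k)$.
\end{theorem}

\begin{proof}
Every copy has error at most $2e(H)\le2\Delta n/r$, so assume that $n\ge4r$ and $\Delta\ge1$. The operator $L\varphi(e)=\sum_{\tau\in T}(\varphi(e)-\varphi(\tau e))$ is the Laplacian of the Johnson graph $J(n,r)$. It is symmetric, its kernel consists of the constant functions, and its distinct eigenvalues are $\mu_j=j(n+1-j)$ for $0\le j\le r$; see~\cite[Section~9.1]{BCN}. Thus $h-\bar h=h_1+\dots+h_r$, where
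\[
  h_j=\Bigl(\prod_{0\le i\le r,\ i\ne j}\frac{L-\mu_i}{\mu_j-\mu_i}\Bigr)h
  \qquad\text{and}\qquad Lh_j=\mu_jh_j .
\]
In the norm $\max_e\|\varphi(e)\|_1$, each operator $L-\mu_i$ has norm at most $3rn$. Also $|\mu_j-\mu_i|=|j-i|(n+1-i-j)\ge n/2$ for $i\ne j$. Hence $\|h_j(e)\|_1\le(6r)^r$ for all $e$, and we may take $g=(h_1,\dots,h_r)/(r(6r)^r)$ and $m=rk$. Since $\mu_j\ge n$ for $1\le j\le r$, condition~\eqref{eq:pull} holds. Each member of $S$ is adjacent to at most $2\Delta(r-1)$ others, so the proof of Lemma~\ref{lem:few} gives $|S|\le2r\Delta m$. The result follows from Lemma~\ref{lem:sum}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Two constructions show that Theorem~\ref{thm:main} has the right order for perfect matchings and for forests.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ be even, let $\Delta$ be odd, and let $n=k(\Delta+1)/2$. Let $F$ be the disjoint union of $k/2$ stars with $\Delta$ edges each. There are labellings $h$ of $E(K_{2k})$ and $h'$ of $E(K_n)$, by vectors in $\R^k$ of $\ell_1$ norm at most $1$, such that
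\[
  f_h(M)\ge\frac k3
  \qquad\text{and}\qquad
  f_{h'}(F')\ge\frac{(\Delta-1)k}4
\]
for every perfect matching $M$ of $K_{2k}$ and every copy $F'$ of $F$ in $K_n$.
\end{theorem}

\begin{proof}
Name the vertices of $K_{2k}$ as $x_1,\dots,x_k,y_1,\dots,y_k$. Put $h(x_iy_j)=b_i$ for all $i$ and $j$, and label the remaining edges $0$. Each coordinate of $h(M)$ is an integer, whereas each coordinate of $e(M)\bar h$ equals $k/(2k-1)\in[\frac12,\frac23]$. This proves the first bound.

For the second we may assume that $\Delta\ge3$. Divide $V(K_n)$ into sets $V_1,\dots,V_k$ of size $(\Delta+1)/2$, and put $h'(xy)=\frac12(b_i+b_j)$ whenever $x\in V_i$ and $y\in V_j$, allowing $i=j$. By symmetry, each coordinate of the average label is $1/k$, so the target for each coordinate of $h'(F')$ is $e(F)/k=\Delta/2$. If $V_i$ contains $c_i$ star centres of $F'$, then
\[
  h'(F')^{(i)}=\frac12\Bigl(\frac{\Delta+1}2+(\Delta-1)c_i\Bigr)
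  =\frac\Delta2+\frac{\Delta-1}2\Bigl(c_i-\frac12\Bigr).
\]
As $c_i$ is an integer, each of the $k$ coordinates misses its target by at least $(\Delta-1)/4$.
\end{proof}

\section{Open Problems}\label{sec:open}

By Theorems~\ref{thm:main} and~\ref{thm:lower}, the worst-case error for graphs of maximum degree $\Delta$ has order between $\Delta k$ and $\Delta^2k$. The extra factor enters our proof only in Lemma~\ref{lem:few}, when we pass to non-adjacent swaps.

\begin{problem}
Does Theorem~\ref{thm:main} hold with the bound $O(\Delta k)$ for every graph $H$?
\end{problem}

More may be true for colourings. Alon~\cite{Alon} conjectured that some copy of $H$ has an error bounded by a function of $\Delta$ in every colour. Theorem~\ref{thm:main} gives the bound $O(\Delta^2)$ on average over the colours, but not for each colour separately. For colour-balanced colourings of $K_{2kt}$, Hogan, Scott and Tsarev~\cite{HST} conjecture that some perfect matching has total error bounded by an absolute constant. The labellings in Section~\ref{sec:lower} do not come from colour-balanced colourings, so they are consistent with this conjecture.

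\end{document}
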